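\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\poly}{\mathcal{P}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Mah}{Mah}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{How Long Can You Stay in a Polytope?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The escape time of a linear differential equation from a convex polytope is the supremum of the times for which a trajectory can remain inside. For compact polytopes in dimension $d$ with $b$-bit rational data, D'Costa, Lefaucheux, Ouaknine and Worrell bounded every finite escape time by $\exp(bd^{O(d)})$. We lower this to $2^{O(bd^2)}$, and we prove a bound of $2^{O(bd^3)}$ without assuming that the polytope is closed or bounded. Both exponents are optimal up to a constant factor when $b\geq 3\log_2 d$. For arbitrary polytopes we also decide in polynomial time whether all trajectories escape, and whether the escape time is finite. All of these results hold for discrete linear loops as well.
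\end{abstract}

\section{Introduction}

A \emph{continuous linear dynamical system} in $\R^d$ evolves according to an equation $\dot x(t)=Ax(t)$. In a hybrid model of a cyber-physical system, such an equation usually applies only while the state satisfies a given set of linear inequalities, and a discrete transition is forced once one of them fails. To prove that the model makes progress one must show that this always happens. To prove that it meets a deadline one must also say when.

The first task is the \emph{Continuous Polytope Escape Problem (CPEP)}: given a rational matrix $A$ and a rational convex polytope $\poly$, does every trajectory leave $\poly$ at some time? Here a polytope may be unbounded and may have strict inequalities. Ouaknine, Sousa-Pinto and Worrell~\cite{OSW17} placed CPEP in $\exists\R$, by a reduction to linear programming over a number field whose degree can be exponential.

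The second task concerns the \emph{escape time}, the supremum of all $T$ such that some trajectory stays in $\poly$ throughout $[0,T]$. This may be infinite although every trajectory escapes, as for uniform motion towards the end of a half-line. It may also be finite although $\poly$ is unbounded: under rotation of the plane at unit angular speed, the half-plane $x_1\geq1$ has escape time $\pi$. D'Costa, Lefaucheux, Ouaknine and Worrell~\cite{DLOW20} studied \emph{compact} polytopes. They showed that CPEP is then decidable in polynomial time, and that positive instances with $b$-bit coefficients have escape time at most $4\exp(640bd^{4d+10})$. They also state a singly exponential bound for invertible or diagonalisable $A$.

\medskip
\noindent\textbf{Main contributions.}
We determine the largest finite escape time up to a constant factor in the exponent, both with and without compactness (Theorems~\ref{th:upper} and~\ref{th:lower}). For large $d$ it is as follows.
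\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|cc}
 & compact polytopes & arbitrary polytopes\\ \hline
$b$-bit rational coefficients, $b\geq3\log_2d$ & $2^{\Theta(bd^2)}$ & $2^{\Theta(bd^3)}$\\
integer coefficients in $[-H,H]$ & $(dH)^{\Theta(d)}$ & $(dH)^{\Theta(d^2)}$
\end{tabular}
\end{center}
The upper bounds are explicit, hold for all $b$, $d$ and $H$, and do not depend on the number of inequalities. For compact polytopes with integer data in a fixed dimension $d\geq2$ we find the exact order of growth, $\Theta(H^d)$. We also show that CPEP, and finiteness of the escape time, are decidable in polynomial time for arbitrary polytopes.

In the compact case, some singly exponential bound can already be extracted from the literature. A flow with no equilibrium in a compact polytope is strictly monotone there in some direction~\cite{HCS06,RB06}, and a terminating loop with a bounded transition polyhedron has a linear ranking function~\cite[Lemma~5.6]{BDG19}. Standard size estimates for linear programs turn either fact into a bound of the form $2^{\mathrm{poly}(b,d)}$. What we add for compact polytopes is the precise growth rate. Without compactness such monotone functions need not exist, as the rotation example shows, and we know of no earlier general bound in terms of $b$ and $d$. Linearity of the constraints is essential: for compact semialgebraic sets, escape times in discrete time can be doubly exponential in the dimension~\cite{DLNOW22}.

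Finally, we treat the \emph{Discrete Polytope Escape Problem (DPEP)}, that is, termination over the reals of the loop ``while $x\in\poly$ do $x\gets Ax$''. Tiwari~\cite{Tiw04} and Braverman~\cite{Bra06} proved it decidable. Karimov, Ouaknine and Worrell~\cite{KOW26} recently extended decidability to non-deterministic linear constraint loops, with a procedure that runs in polynomial time in fixed dimension. Finiteness of the escape time of a loop is known as the \emph{constant runtime problem}. Frohn, Giesl, Giesl and Lommen~\cite{FGGL26} proved it decidable over $\R$ and $\Q$ when all eigenvalues of $A$ are real. We remove the hypothesis on the eigenvalues, decide the problem in polynomial time, and obtain the bounds of the table for the runtime (Theorem~\ref{th:discrete}).

\section{Preliminaries}

We write $\|\cdot\|$ for the maximum norm and $\|f\|_I=\max_{t\in I}\|f(t)\|$. Inequalities between vectors are entrywise, and $y^-$ is the vector with entries $\max\{0,-y_i\}$. A scalar added to a matrix stands for a multiple of the identity. The symbol $\log$ denotes the natural logarithm.

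\subsection{Instances and Their Size}

A $d$-dimensional \emph{instance} is a pair $(A,\poly)$, where $A\in\Q^{d\times d}$ and $\poly\subseteq\R^d$ is defined by $n$ rational constraints, the $i$-th being $B_ix\leq c_i$ or $B_ix<c_i$. Affine dynamics are covered by adding a coordinate that is constrained to equal $1$. A point is \emph{trapped} if its trajectory stays in $\poly$ for all $t\geq0$, and the instance is \emph{positive} if no point is trapped. The empty polytope has escape time $0$. Any number larger than the escape time is an escape-time bound in the sense of~\cite{DLOW20}, and such bounds exist exactly when the escape time is finite.

The instance has \emph{height at most $H$}, where $H\geq1$, if
\begin{itemize}
\item each constraint can be scaled to have integer coefficients in $[-H,H]$, and
\item $A=Q^{-1}A_0$, where $A_0$ has integer entries in $[-H,H]$ and $Q$ is diagonal with integer diagonal entries in $[1,H]$.
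\end{itemize}
We assume the constraints to be scaled in this way, and write $q$ for the largest entry of $Q$. The instance is \emph{integral} if $q=1$. It is a \emph{$b$-bit instance} if all its numerators and denominators, before scaling, are less than $2^b$ in absolute value.\footnote{This is the parameter used in the proofs of~\cite{DLOW20}. Our upper bounds remain true if $b$ is read as the total size of the instance.} Clearing denominators row by row shows that a $b$-bit instance has height at most $2^{b(d+1)}$.

\subsection{Cones and Generalised Eigenspaces}

As in~\cite{OSW17}, we make the constraints homogeneous. Let $D=d+1$ and $M=\diag(A,0)$. Define row vectors $g_0,\dots,g_n$, acting on $z=(x,s)\in\R^D$, by $g_0z=s$ and $g_iz=c_is-B_ix$. Let $S$ consist of $0$ and the indices of the strict constraints, and put
\[
\cone=\{z\in\R^D\mid g_iz\geq0\text{ for all }i,\text{ and } g_iz>0\text{ for all }i\in S\}.
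\]
This set is closed under addition and multiplication by positive scalars. The coordinate $s$ is constant along trajectories of $M$, and $(x,s)\in\cone$ iff $s>0$ and $x/s\in\poly$. Hence $(M,\cone)$ has the same escape time as $(A,\poly)$, and one has a trapped point iff the other does. For a set $J$ of indices, $G_J$ is the matrix with rows $g_i$, $i\in J$.

Let $m(\lambda)$ be the algebraic multiplicity of an eigenvalue $\lambda$ of $M$. For real $\lambda$ put $N_\lambda=M-\lambda$ and $\V_\lambda=\ker N_\lambda^D\subseteq\R^D$, and let $\V^r$ be the direct sum of these spaces. For $v\in\V_\lambda$ we have
\begin{equation}\label{eq:closed}
e^{Mt}v=e^{\lambda t}\sum_{k<D}\frac{t^k}{k!}N_\lambda^kv .
\end{equation}

\subsection{Polynomials and Algebraic Numbers}\label{sec:tools}

Let $p$ be a real vector-valued polynomial of degree at most $k$, and let $I\subseteq I'$ be compact intervals of positive length. The inequalities of Markov and Chebyshev~\cite[Section~5.1]{BE95} give, respectively,
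\[
\|p'\|_I\leq\frac{2k^2}{|I|}\|p\|_I
\qquad\text{and}\qquad
\|p\|_{I'}\leq\Big(\frac{4|I'|}{|I|}\Big)^k\|p\|_I .
\]

For a non-zero $\phi=a\prod_j(X-\alpha_j)\in\Z[X]$, the \emph{length} $L(\phi)$ is the sum of the absolute values of its coefficients, and the \emph{Mahler measure} is $\Mah(\phi)=|a|\prod_j\max\{1,|\alpha_j|\}$. The length is submultiplicative, the measure is multiplicative, and $1\leq\Mah(\phi)\leq L(\phi)$. We use two classical estimates.
\begin{itemize}
\item (Liouville, see~\cite[Chapter~3]{Wal00}.) If $\lambda$ has minimal polynomial $\psi\in\Z[X]$ of degree $\delta$ and $\phi(\lambda)\neq0$, then $|\phi(\lambda)|\geq L(\phi)^{1-\delta}\Mah(\psi)^{-\deg\phi}$.
\item (Mahler~\cite{Mah64}.) If $\phi$ is squarefree of degree $\delta\geq2$, then its roots are at distance at least $\delta^{-(\delta+2)/2}\Mah(\phi)^{1-\delta}$ from one another.
\end{itemize}
Throughout the paper we set
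\[
\Lambda=(2DH)^D,\qquad \hat Q=\diag(Q,1),\qquad \chi(X)=\det(X\hat Q-\hat QM).
\]
The entries of $X\hat Q-\hat QM$ are integer polynomials of length at most $2H$, so $\chi\in\Z[X]$ and $L(\chi)\leq\Lambda$. Apply Mahler's bound to the squarefree part of $\chi$, and note that the entries of $M$ lie in $[-H,H]$. For eigenvalues $\lambda\neq\lambda'$ of $M$ this gives
\begin{equation}\label{eq:sep}
|\lambda-\lambda'|\geq\Lambda^{-D}\qquad\text{and}\qquad|\lambda|\leq DH .
\end{equation}

The real eigenvalues of $M$, represented by minimal polynomials and isolating intervals, can be computed in polynomial time~\cite{LLL82}. Feasibility of a linear program with real algebraic coefficients is decidable in time polynomial in its bit size and in the degree of a number field containing the coefficients~\cite{AB94,Bel01}. Every linear program that we solve has its coefficients in $\Q(\lambda)$ for a \emph{single} real eigenvalue $\lambda$, so this degree is at most $D$.

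\section{Deciding the Escape Problem for Arbitrary Polytopes}\label{sec:decide}

We begin with an operator form of the convex-hull argument of~\cite[Section~4.1]{DLOW20}, which cancels a rotating component against its value half a turn later. It holds for arbitrary real data. Let
\[
T_c=\sum_{\im\lambda>0}m(\lambda)\frac{\pi}{\im\lambda},
\]
the sum being over eigenvalues of $M$.

\begin{lemma}\label{lem:filter}
If some trajectory stays in $\cone$ on $[0,T]$, where $T\geq T_c$, then some trajectory stays in $\cone\cap\V^r$ on $[0,T-T_c]$. If there is a trapped point, then there is one in $\V^r$.
\end{lemma}
\begin{proof}
Consider the real matrix
\[
F=\prod_{\lambda=\eta+i\theta,\ \theta>0}\big(e^{M\pi/\theta}+e^{\eta\pi/\theta}\big)^{m(\lambda)} .
\]
On the complex generalised eigenspaces of $\eta\pm i\theta$, the only eigenvalue of $e^{M\pi/\theta}$ is $-e^{\eta\pi/\theta}$. So $F$ annihilates these spaces and maps $\R^D$ into $\V^r$. Expanding the product writes $F$ as a positive combination of matrices $e^{Mu}$ with $0\leq u\leq T_c$. Hence $e^{Mt}Fz\in\cone$ whenever the trajectory of $z$ stays in $\cone$ on $[t,t+T_c]$.
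\end{proof}

\begin{theorem}\label{th:decide}
CPEP is decidable in polynomial time for arbitrary polytopes.
\end{theorem}

As in~\cite{Tiw04,Bra06,OSW17}, we examine the dominant term of each constraint. The running time is polynomial because the eigenvalues can be handled one after another.

\begin{proof}
Let $\lambda_1>\dots>\lambda_r$ be the real eigenvalues of $M$, and let $J_0=\{0,\dots,n\}$. For $l=1,\dots,r$ define
\begin{align*}
\mathcal E_l&=\{v\in\V_{\lambda_l}\mid g_ie^{Mt}v\geq0\text{ for all }i\in J_{l-1}\text{ and all large }t\},\\
J_l&=\{i\in J_{l-1}\mid g_ie^{Mt}v\equiv0\text{ for all }v\in\mathcal E_l\}.
\end{align*}
We claim that there is a trapped point iff $J_r\cap S=\emptyset$.

Suppose that $J_r\cap S=\emptyset$. Since $\mathcal E_l$ is closed under addition, it contains a vector $v_l$ such that $g_ie^{Mt}v_l$ is eventually positive for every $i\in J_{l-1}\setminus J_l$. Put $z=\sum_lv_l$. For $i\in J_{l-1}\setminus J_l$, the vectors $v_1,\dots,v_{l-1}$ contribute nothing to $g_ie^{Mt}z$, and by~\eqref{eq:closed} the contribution of $v_l$ dominates the rest. For $i\in J_r$ we have $g_ie^{Mt}z\equiv0$. Thus $e^{Mt}z$ is trapped for large $t$.

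Conversely, if there is a trapped point then by Lemma~\ref{lem:filter} there is one of the form $z=\sum_lz_l$ with $z_l\in\V_{\lambda_l}$. We show by induction that $z_l\in\mathcal E_l$. Let $i\in J_{l-1}$. By the induction hypothesis $z_1,\dots,z_{l-1}$ contribute nothing to $g_ie^{Mt}z$. So $g_ie^{Mt}z_l$ either vanishes identically or is dominant, and in the latter case it is eventually positive. This completes the induction. It follows that $g_iz=0$ for all $i\in J_r$, whence $J_r\cap S=\emptyset$.

It remains to compute $J_l$ from $J_{l-1}$. Write $N=N_{\lambda_l}$. By~\eqref{eq:closed}, a vector $v\in\V_{\lambda_l}$ lies in $\mathcal E_l$ iff, for each $i\in J_{l-1}$, the last non-zero number among $g_iv,g_iNv,\dots,g_iN^{D-1}v$, if there is one, is positive. We maintain integers $k_i\geq-1$ for $i\in J_{l-1}$, initially $D-1$, such that $g_iN^k$ vanishes on $\mathcal E_l$ for all $k>k_i$. Then $\mathcal E_l$ is contained in the polyhedral cone
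\[
\mathcal Y=\{v\in\V_{\lambda_l}\mid g_iN^kv=0\text{ whenever }k_i<k<D,\text{ and }g_iN^{k_i}v\geq0\text{ whenever }k_i\geq0\}.
\]
While there is an $i$ with $k_i\geq0$ such that $g_iN^{k_i}$ vanishes on $\mathcal Y$, decrease $k_i$ by one. This preserves the invariant, happens at most $(n+1)D$ times, and is tested by linear programs over $\Q(\lambda_l)$. When the process stops, each form $g_iN^{k_i}$ with $k_i\geq0$ is positive at some point of $\mathcal Y$. All of them are positive at the sum of these points, which therefore lies in $\mathcal E_l$. Hence $J_l=\{i\in J_{l-1}\mid k_i=-1\}$.
\end{proof}

\section{Bounding the Escape Time}\label{sec:bound}

Our main result is the following.

\begin{theorem}\label{th:upper}
Let $(A,\poly)$ be a $d$-dimensional instance of height at most $H$.
\begin{enumerate}
\item[(i)] If $\poly$ is compact and the instance is positive, then the escape time is at most
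\[
4K(1+\log_2K),\qquad\text{where }K=q\,(d+1)^{(d+1)/2}H^d .
\]
For $b$-bit instances this is at most $2^{bd^2+O(bd+d\log d)}$. For integral instances of a fixed dimension $d\geq2$, the escape time is $O(H^d)$.
\item[(ii)] For arbitrary $\poly$, the escape time is either infinite or at most
\[
\big(2(d+1)H\big)^{12(d+1)^2},
\]
and one can decide in polynomial time which is the case. For $b$-bit instances this bound is $2^{O(bd^3)}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:lower}
There is an absolute constant $c>0$ such that the following holds for all sufficiently large $d$ and all integers $H\geq1$ and $b\geq3\log_2d$.
\begin{enumerate}
\item[(i)] Among $d$-dimensional instances with a compact polytope and finite escape time, there is an integral one of height at most $H$ with escape time at least $(dH)^{cd}$, and a $b$-bit one with escape time at least $2^{cbd^2}$.
\item[(ii)] Among $d$-dimensional instances whose polytope is a closed half-space and whose escape time is finite, there is an integral one of height at most $H$ with escape time at least $(dH)^{cd^2}$, and a $b$-bit one with escape time at least $2^{cbd^3}$.
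\end{enumerate}
Moreover, for every $d\geq2$ some integral instance of height at most $H$ with a compact polytope has escape time exactly $2H^d$.
\end{theorem}

Some condition relating $b$ to $d$ is needed here, since for $b=1$ we can take $H=1$ in Theorem~\ref{th:upper}. We do not determine the best constants in the exponents of the table.

Subsection~\ref{sec:compact} proves Theorem~\ref{th:upper}(i). Part (ii) takes three steps. In Subsection~\ref{sec:discard} we set aside the constraints that can be kept satisfied for as long as one likes. In Subsection~\ref{sec:dominant} we show that, on a long time interval, the remaining constraints cannot all be non-negative unless they all vanish. Subsection~\ref{sec:assemble} collects the estimates. Theorem~\ref{th:lower} is proved in Subsection~\ref{sec:slow}.

\subsection{Averaging in a Compact Polytope}\label{sec:compact}

Let the instance be positive and let $\poly$ be non-empty and compact. As $\poly$ equals its closure, we may assume that $\poly=\{x\mid Bx\leq c\}$. Dividing a bound on the diameter of $\poly$ by a bound on the least speed would give an estimate of order $H^{2d}$. To reach $H^d$ we compare position and speed at the same point.

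\begin{lemma}\label{lem:speed}
Every $x\in\poly$ satisfies $\|x\|\leq K$ and $\max\{1,\|x\|\}\leq K\|Ax\|$.
\end{lemma}
\begin{proof}
By Cramer's rule and Hadamard's inequality, the vertices of $\poly$ have norm at most $d^{d/2}H^d\leq K$. For the second claim consider
\[
\mathcal R=\{(x,s)\mid Bx\leq sc,\ s\geq0,\ \|A_0x\|\leq1\}.
\]
Let $(x,s)$ be a recession direction of $\mathcal R$. If $s>0$, then $x/s$ is a fixed point in $\poly$, which is impossible. So $s=0$, and then $x=0$ because $\poly$ is bounded. Hence $\mathcal R$ is bounded. Each of its vertices solves a non-singular integer system of order $d+1$, with coefficients in $[-H,H]$ and right-hand sides in $\{0,\pm1\}$, and so has norm at most $(d+1)^{(d+1)/2}H^d=K/q$. For $x\in\poly$ we have $(x,1)/\|A_0x\|\in\mathcal R$ and $\|A_0x\|\leq q\|Ax\|$, and the claim follows.
\end{proof}

Let $E_h=\frac1h\int_0^he^{Au}\,du$. If a trajectory $x(t)$ stays in $\poly$ on $[0,T]$, then $E_hx(t)$ is again a trajectory, and by convexity it stays in $\poly$ on $[0,T-h]$. Its velocity is
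\begin{equation}\label{eq:avg}
AE_hx(t)=\frac{x(t+h)-x(t)}h .
\end{equation}
For $h=4K$, Lemma~\ref{lem:speed} therefore gives
\[
\max\{1,\|E_hx\|_{[0,T-h]}\}\leq\tfrac12\|x\|_{[0,T]} .
\]
Averaging $k=\lfloor T/h\rfloor$ times yields $1\leq2^{-k}K$. Thus $T\leq4K(1+\log_2K)$, and the $b$-bit estimate follows on taking $q\leq H=2^{b(d+1)}$. Appendix~\ref{app:log} removes the logarithm for integral instances, which completes the proof of Theorem~\ref{th:upper}(i).

\subsection{Discarding Constraints}\label{sec:discard}

Now let $\poly$ be arbitrary. A \emph{mode} of a set $J\subseteq\{0,\dots,n\}$ is a vector $v\in\V_\lambda$, for some real eigenvalue $\lambda$, such that
\[
G_Jv\geq0,\qquad G_Jv\neq0,\qquad G_JN_\lambda^kv=0\quad(1\leq k<D).
\]
By~\eqref{eq:closed}, a mode satisfies $G_Je^{Mt}v=e^{\lambda t}G_Jv$. Seen through the constraints in $J$, it behaves like an eigenvector.

Start from $J^0=\{0,\dots,n\}$. As long as $J^l$ has a mode $v_l$, put $J^{l+1}=\{i\in J^l\mid g_iv_l=0\}$. After at most $n+1$ steps we reach a set $J^*$, possibly empty, that has no mode. This is a form of facial reduction~\cite{BW81}. The resulting criterion, which looks at one real $\lambda$ at a time, is close in spirit to the positivity criterion of Einsiedler, Mouat and Tuncel~\cite{EMT03} for modules of polynomials.

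The procedure runs in polynomial time. For given $\lambda$ and $i\in J^l$, the existence of a mode $v\in\V_\lambda$ with $g_iv\geq1$ is a linear program over $\Q(\lambda)$. A sum of modes in $\V_\lambda$ is a mode, so one step may remove exactly those $i$ for which this program is feasible.

\begin{lemma}\label{lem:infinite}
If $J^*\cap S=\emptyset$, then the escape time is infinite.
\end{lemma}
\begin{proof}
Fix $T$, let $\lambda_l$ be the eigenvalue belonging to $v_l$, and put $z=\sum_l\varepsilon^lv_l$ with $\varepsilon>0$. For $i\in J^*$ we have $g_ie^{Mt}z\equiv0$. For $i\in J^l\setminus J^{l+1}$ the vectors $v_0,\dots,v_{l-1}$ contribute nothing, so
\[
g_ie^{Mt}z=\varepsilon^l\big(e^{\lambda_lt}g_iv_l+O(\varepsilon)\big)
\]
uniformly on $[0,T]$, with $g_iv_l>0$. For small $\varepsilon$ the trajectory of $z$ thus stays in $\cone$ on $[0,T]$.
\end{proof}

\subsection{Isolating a Dominant Eigenvalue}\label{sec:dominant}

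The absence of modes has a quantitative form, which is an error bound of Hoffman's type~\cite{Hof52}.

\begin{lemma}\label{lem:hoffman}
Let $J$ be non-empty and have no mode. For every real eigenvalue $\lambda$ and every $w\in\V_\lambda$,
\[
\|G_Jw\|\leq\Lambda^{9D+1}\max\Big\{\|(G_Jw)^-\|,\ \max_{1\leq k<D}\|G_JN_\lambda^kw\|\Big\}.
\]
\end{lemma}

The proof is in Appendix~\ref{app:hoffman}. It reads a basis of $\V_\lambda$ off an adjugate matrix. Cramer's rule then costs a factor $m(\lambda)$ in the exponent, and Liouville's inequality costs a factor $[\Q(\lambda):\Q]$. The product of these two factors is at most $D$, which is why the final exponent has the optimal order.

The next lemma converts such an inequality into a time bound. It only uses integer times, so that it will also serve for loops.

\begin{lemma}\label{lem:dominant}
Let $D\geq2$, $\Gamma\geq1$ and $y(t)=\sum_{j=1}^re^{\mu_jt}p_j(t)$, where $1\leq r\leq D$ and the $\mu_j$ are real numbers at distance at least $1/\Gamma$ from one another. Suppose that each $p=p_j$ is a non-zero real vector-valued polynomial of degree less than $D$ such that
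\begin{equation}\label{eq:local}
\|p(t)\|\leq\Gamma\max\Big\{\|p(t)^-\|,\ \max_{k\geq1}\|p^{(k)}(t)\|\Big\}\qquad\text{for all }t\in\R .
\end{equation}
If $y(t)\geq0$ for every integer $t\in[0,T]$, then $T\leq12D^3\Gamma(1+\log\Gamma)$.
\end{lemma}
\begin{proof}
Suppose that $T$ is larger, and consider the affine functions $f_j(t)=\mu_jt+\log\|p_j\|_{[0,T]}$. For each $j$, the points of $[0,T]$ at which $f_j$ is the largest of them form a closed interval. One of these intervals, say that of $f_1$, has length at least $T/D$. Let $I$ be its middle third and let $p=p_1$. Then
\[
|I|\geq T/(3D)>4D^2\Gamma(1+\log\Gamma).
\]
Let $t\in I$ and $j\neq1$. The function $f_1-f_j$ is non-negative on $[t-|I|,t+|I|]$ and its slope has absolute value at least $1/\Gamma$. So $f_1(t)-f_j(t)\geq|I|/\Gamma$, and therefore
\[
\|e^{(\mu_j-\mu_1)t}p_j(t)\|\leq e^{-|I|/\Gamma}\|p\|_{[0,T]}\leq e^{-|I|/\Gamma}(12D)^D\|p\|_I
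\]
by Chebyshev's inequality. If $t\in I$ is an integer, then $p(t)\geq-\sum_{j\neq1}e^{(\mu_j-\mu_1)t}p_j(t)$. Since $D(12D)^D\leq e^{2D^2}$, we obtain
\[
\|p(t)^-\|\leq e^{2D^2-|I|/\Gamma}\|p\|_I<\frac{\|p\|_I}{2\Gamma}.
\]
Also $2D^2/|I|<1/(2\Gamma)$, so Markov's inequality gives $\|p^{(k)}\|_I<\|p\|_I/(2\Gamma)$ for all $k\geq1$. By~\eqref{eq:local}, $\|p(t)\|<\frac12\|p\|_I$ at every integer $t\in I$. Every point of $I$ is within distance $1$ of such an integer. Hence $\|p\|_I<\frac12\|p\|_I+\|p'\|_I<\|p\|_I$, a contradiction.
\end{proof}

\subsection{Assembling the Bound}\label{sec:assemble}

\begin{proof}[Proof of Theorem~\ref{th:upper}(ii)]
We can compute $J^*$ in polynomial time. By Lemma~\ref{lem:infinite}, it is enough to show that the escape time is at most $\Lambda^{12D}$ when $J=J^*$ meets $S$.

Put $U=\Lambda^D$, so that $U\geq(2D)^4\geq256$. Applying~\eqref{eq:sep} to conjugate eigenvalues gives $T_c\leq\pi DU\leq U^3$. Suppose that a trajectory stays in $\cone$ on $[0,T]$, with $T\geq T_c$. By Lemma~\ref{lem:filter} there is a point $z=\sum_\lambda z_\lambda$, with $\lambda$ real and $z_\lambda\in\V_\lambda$, whose trajectory stays in $\cone$ on $[0,T-T_c]$. The function
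\[
y(t)=G_Je^{Mt}z=\sum_\lambda e^{\lambda t}p_\lambda(t),\qquad p_\lambda(t)=G_Je^{N_\lambda t}z_\lambda,
\]
is non-negative on that interval. It is not identically zero, because $J$ meets $S$. Delete the terms with $p_\lambda=0$.

For $w=e^{N_\lambda t}z_\lambda$ we have $p_\lambda^{(k)}(t)=G_JN_\lambda^kw$. So by Lemma~\ref{lem:hoffman} and~\eqref{eq:sep}, the hypotheses of Lemma~\ref{lem:dominant} hold with $\Gamma=U^{10}$. As $12D^3\leq U/2$ and $1+10\log U\leq U$, we conclude that
\[
T\leq U^3+12D^3U^{10}(1+10\log U)\leq U^{12}=(2DH)^{12D^2}.
\]
For $H=2^{b(d+1)}$ this is $2^{O(bd^3)}$.
\end{proof}

\subsection{Constructing Slow Instances}\label{sec:slow}

For the last claim of Theorem~\ref{th:lower}, let $\dot x_1=x_d$, keep the other coordinates constant, and take the polytope
\[
-H\leq x_1\leq H,\qquad Hx_2=1,\qquad Hx_{j+1}=x_j\quad(2\leq j<d).
\]
This is a segment of length $2H$, traversed at speed $H^{1-d}$. The other instances are built from ill-conditioned matrices.

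\begin{lemma}\label{lem:slow}
Let $C$ be an invertible rational matrix of order $m\geq3$, and let $\kappa$ be the largest absolute value of an entry of $C^{-1}$. Using only the coefficients $0$, $1$, the entries of $C$, and their negatives, one can write
\begin{enumerate}
\item[(a)] an instance of dimension $m+2$, with a compact polytope, whose escape time is $\kappa$;
\item[(b)] an instance of dimension $6m-2$, with a closed half-space as its polytope, whose escape time is finite and at least $\pi(\kappa/\sqrt{3m})^m$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:slow}. Part (b) produces an eigenvalue extremely close to the real axis. It is inspired by Mignotte's polynomials with close roots~\cite{Mig82}, which Abrams, Landau, Pommersheim and Srivastava~\cite{ALPS22} used to construct integer matrices with eigenvalue gaps $H^{-\Omega(d^2)}$.

\begin{proof}[Proof of Theorem~\ref{th:lower}]
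Take $m=\lfloor d/6\rfloor$. The instances of Lemma~\ref{lem:slow} can be padded to dimension $d$ with constant coordinates, constrained to be zero in case (a). It therefore suffices to find an integer matrix with entries in $[-H,H]$ and $\kappa\geq(mH)^{m/6}$, and a $b$-bit matrix with $\kappa=2^{\Omega(bm^2)}$.

The bidiagonal matrix with $1$ on the diagonal and $-H$ just above it has $\kappa=H^{m-1}$. Alon and V\~u~\cite{AV97} constructed invertible $0/1$ matrices with $\kappa=m^{(1/2+o(1))m}$. For large $m$, the better of the two has $\kappa\geq(mH)^{m/6}$.

For the $b$-bit matrix let $l=\lfloor(m-1)/2\rfloor$. Since $2^b\geq d^3$ and $d$ is large, the prime number theorem provides $l^2$ distinct primes $p_{ij}\in[2^{b-1},2^b)$, where $1\leq i,j\leq l$. Let $\Pi$ be their product. Choose integers $0<a_{ij}<p_{ij}$ with $a_{ij}\Pi/p_{ij}\equiv1\pmod{p_{ij}}$. Then $\sum a_{ij}/p_{ij}=k+1/\Pi$ for an integer $0\leq k<l^2$. Subtracting $p_{ij}$ from $k$ of the numerators makes the sum equal to $1/\Pi$ and keeps $|a_{ij}|<2^b$. Now consider the $2l+1$ equations
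\[
y_j-u=0\quad(1\leq j\leq l),\qquad z_i-\sum_j\frac{a_{ij}}{p_{ij}}y_j=0\quad(1\leq i\leq l),\qquad\sum_iz_i=1 .
\]
They have a unique solution, in which $u=\Pi$. Their coefficient matrix, extended by a diagonal entry $1$ if $m$ is even, thus has $\kappa\geq\Pi\geq2^{(b-1)l^2}$.
\end{proof}

\section{The Discrete Case}

In discrete time the trajectories are the sequences $x_t=A^tx_0$. The escape time is the supremum of the integers $T$ such that $x_0,\dots,x_T\in\poly$ for some $x_0$. It is unchanged if $x_0$ is restricted to $\Q^d$, because a finite system of rational linear inequalities that has a real solution has a rational one. So the corresponding loop has constant runtime, over $\R$ or over $\Q$, iff the escape time is finite.

\begin{theorem}\label{th:discrete}
DPEP is decidable in polynomial time for arbitrary polytopes. Theorems~\ref{th:upper} and~\ref{th:lower} hold in discrete time, with $K$ replaced by $K'=\lceil2^dK\rceil$. In particular, constant runtime of linear loops over $\R$ or $\Q$ is decidable in polynomial time, and a constant runtime is at most $2^{O(bd^3)}$.
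\end{theorem}
\begin{proof}
Take $M=\diag(A,1)$. The estimates of Subsection~\ref{sec:tools} remain valid. The \emph{positive} eigenvalues now play the part of the real ones, in particular in the definitions of $\V^r$ and of a mode. For $\lambda>0$ and $v\in\V_\lambda$, formula~\eqref{eq:closed} becomes
\begin{equation}\label{eq:closeddisc}
M^tv=\lambda^tw(t),\qquad w(t)=\sum_{k<D}\binom tk\lambda^{-k}N_\lambda^kv .
\end{equation}

\emph{Removing the other eigenvalues.}
To a real eigenvalue $\lambda\leq0$ attach the polynomial $X-\lambda$. To a pair $\rho e^{\pm i\varphi}$ with $0<\varphi<\pi$ attach
\[
X^{2k}-2\rho^k\cos(k\varphi)X^k+\rho^{2k},\qquad k=\lceil\pi/(2\varphi)\rceil .
\]
This vanishes on the pair, and its coefficients are non-negative because $\pi/2\leq k\varphi<3\pi/2$. Let $F$ be the product of all these polynomials, each raised to the multiplicity of its eigenvalue, and let $T_c=\deg F$. Then $F(M)$ maps $\R^D$ into $\V^r$ and is a positive combination of some of $M^0,\dots,M^{T_c}$, so Lemma~\ref{lem:filter} holds. By~\eqref{eq:sep} we have $\varphi\geq\sin\varphi\geq\Lambda^{-D}/(2DH)\geq\Lambda^{-D-1}$. Hence $T_c\leq3D\Lambda^{D+1}\leq U^3$.

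\emph{Deciding escape.}
By~\eqref{eq:closeddisc}, the eventual sign of $g_iM^tv$ is still that of the last non-zero number $g_iN_\lambda^kv$, and larger eigenvalues still dominate smaller ones. The proof of Theorem~\ref{th:decide} therefore applies unchanged.

\emph{Arbitrary polytopes.}
A mode satisfies $G_JM^tv=\lambda^tG_Jv$, so Lemma~\ref{lem:infinite} holds. Lemma~\ref{lem:hoffman} holds for $\lambda>0$ with the same proof. The polynomial $w$ in~\eqref{eq:closeddisc} satisfies $N_\lambda w(t)=\lambda(w(t+1)-w(t))$ for all real $t$. Writing $p=G_Jw$ and $\partial=d/dt$, we get $G_JN_\lambda^kw=\lambda^k(e^\partial-1)^kp$. For $k\geq1$ the power series $(e^X-1)^k$ has no constant term, and its coefficients are non-negative with sum less than $2^k$. So for $1\leq k<D$,
\[
\|G_JN_\lambda^kw(t)\|\leq(2\lambda)^k\max_{j\geq1}\|p^{(j)}(t)\|\leq\Lambda\max_{j\geq1}\|p^{(j)}(t)\| .
\]
As $\Lambda^{9D+2}\leq U^{10}$, inequality~\eqref{eq:local} holds with $\Gamma=U^{10}$. By~\eqref{eq:sep}, the exponents $\mu=\log\lambda$ are at distance at least $\Lambda^{-D}/(DH)\geq1/\Gamma$ from one another. The computation of Subsection~\ref{sec:assemble} now gives the same bound as before.

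\emph{Compact polytopes.}
Apply the proof of Lemma~\ref{lem:speed} to $A-1=Q^{-1}(A_0-Q)$. The entries of $A_0-Q$ lie in $[-2H,2H]$, so $\max\{1,\|x\|\}\leq K'\|(A-1)x\|$ on $\poly$. The operator $E_h=\frac1h\sum_{0\leq j<h}A^j$ satisfies $(A-1)E_hx_t=(x_{t+h}-x_t)/h$, and the argument of Subsection~\ref{sec:compact} applies with $h=4K'$. Integral instances are treated in Appendix~\ref{app:log}.

\emph{Lower bounds.}
In our compact examples $A$ has zero diagonal and $A^2=0$. The update $1+A=e^A$ has coefficients of the same size, and its escape time is the integer part of the continuous one. For half-spaces, Appendix~\ref{app:slow} gives a finite escape time of at least $(\kappa/\sqrt{3m})^{m-1}-1$, which suffices for the proof of Theorem~\ref{th:lower}.
\end{proof}

\appendix

\section{Proofs for Section~\ref{sec:bound}}

\subsection{Proof of Theorem~\ref{th:upper}(i) for Integral Instances}\label{app:log}

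We average until the trajectory is almost a polynomial, and then apply Markov's inequality. Implied constants here depend only on $d$, so $K=O(H^d)$.

Write $\det(X-A)=X^m\sum_{j=0}^{d-m}\alpha_jX^j$, where $\alpha_0$ is a non-zero integer. For $j\geq1$, the coefficient $\alpha_j$ is a signed sum of minors of $A$ of order at most $d-1$. Hence
\[
h=2+4\sum_{j\geq1}|\alpha_j|=O(H^{d-1}).
\]
Let $v(t)$ be a trajectory in the image of $A^d$. By the Cayley--Hamilton theorem, $v=-\sum_{j\geq1}(\alpha_j/\alpha_0)A^jv$. Writing $A^jE_h^d=(AE_h)^jE_h^{d-j}$ and using~\eqref{eq:avg}, we get for $T\geq dh$
\begin{equation}\label{eq:halve}
\|E_h^dv\|_{[0,T-dh]}\leq\sum_{j\geq1}|\alpha_j|\Big(\frac2h\Big)^j\|v\|_{[0,T]}\leq\tfrac12\|v\|_{[0,T]} .
\end{equation}

Put $\ell=8d^2K$, and let $k$ be the least integer with $2^{-k}(2dH)^dK\ell^d\leq1/(8K)$. Then $k=O(\log(2H))$. Suppose that a trajectory $x(t)$ stays in $\poly$ on $[0,kdh+\ell]$. Then $y=E_h^{kd}x$ stays in $\poly$ on $I=[0,\ell]$. Applying~\eqref{eq:halve} $k$ times, starting from $v=A^dx$, gives $\ell^d\|y^{(d)}\|_I\leq1/(8K)$. So the Taylor polynomial $p$ of $y$ at $0$ of order $d-1$ satisfies
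\[
\|y-p\|_I\leq\frac1{8K}\qquad\text{and}\qquad\|y'-p'\|_I\leq\frac1{8K}.
\]
Let $\rho=\max\{1,\|y\|_I\}$. Lemma~\ref{lem:speed} and Markov's inequality give
\[
\rho\leq K\|y'\|_I\leq K\|p'\|_I+\tfrac18\leq\tfrac14\|p\|_I+\tfrac18\leq\tfrac14\big(\rho+\tfrac18\big)+\tfrac18<\rho,
\]
a contradiction. The escape time is thus at most $kdh+\ell=O(H^d)$.

\paragraph{Discrete time.}
Use $K'$ for $K$, the discrete operator $E_h$, and the matrix $A-1$ for the velocity and the characteristic polynomial. Derivatives of $y$ become forward differences $\Delta^jy$, and $p$ becomes the Newton polynomial $\sum_{j<d}\binom tj\Delta^jy_0$. At an integer $t\in I$ its error is at most $\binom td\max_{u\leq\ell}\|\Delta^dy_u\|$, and similarly for $\Delta p$. Hence $\|y_t-p(t)\|$ and $\|\Delta y_t-\Delta p(t)\|$ are at most $1/(8K')$ for $t=0,\dots,\ell-1$. With $\rho=\max\{1,\|y_0\|,\dots,\|y_{\ell-1}\|\}$ we get $\rho\leq\frac14\|p\|_I+\frac18$ as before. Moreover $\|p\|_I\leq\rho+\frac18+\|p'\|_I\leq\rho+\frac18+\frac14\|p\|_I$. Together these give $\rho\leq\frac13(\rho+\frac18)+\frac18<\rho$, again a contradiction.\qed

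\subsection{Proof of Lemma~\ref{lem:hoffman}}\label{app:hoffman}

Write $N=N_\lambda$ and $m=m(\lambda)=\dim\V_\lambda$. Let $\psi\in\Z[X]$ be the primitive minimal polynomial of $\lambda$, of degree $\delta$. By Gauss's lemma $\psi^m$ divides $\chi$ in $\Z[X]$, so
\begin{equation}\label{eq:budget}
m\delta\leq D\qquad\text{and}\qquad\Mah(\psi)^m\leq\Lambda .
\end{equation}

\paragraph{A basis of $\V_\lambda$.}
Let $R(X)$ be the adjugate of $X\hat Q-\hat QM$, so that
\[
(X-M)R(X)\hat Q=\chi(X).
\]
Expand $R(X)=\sum_kR_k(X-\lambda)^k$ and $\chi(X)=\sum_{k\geq m}\chi_k(X-\lambda)^k$, where $\chi_m\neq0$, and put $R_{-1}=0$. Comparing coefficients gives
\[
NR_k=R_{k-1}\quad(0\leq k<m),\qquad R_{m-1}\hat Q=\chi_m+NR_m\hat Q .
\]
The first relations show that the columns of $R_{m-1}$ lie in $\V_\lambda$. Since $R(X)\hat Q=\chi(X)(X-M)^{-1}$ commutes with $M$, so does $R_m\hat Q$. Thus $NR_m\hat Q$ restricts to a nilpotent map of $\V_\lambda$, and by the last relation $R_{m-1}\hat Q$ maps $\V_\lambda$ onto itself. The columns of $R_{m-1}$ therefore span $\V_\lambda$. Let $W$ consist of $m$ of them that form a basis. For $0\leq k<m$, the matrix $N^kW$ consists of columns of $R_{m-1-k}$.

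\paragraph{Minors.}
Let $Z$ be the matrix with $m$ columns obtained by stacking the matrices $G_JN^kW$, $0\leq k<m$. The entries of $G_JR(X)$ are integer polynomials of degree less than $D$ and length at most $DH(D-1)!(2H)^{D-1}\leq\Lambda$. If $f$ is one of them, then $f^{(j)}/j!$ is an integer polynomial of length at most $2^D\Lambda$. Every entry of $Z$ is the value at $\lambda$ of such a polynomial. So every minor of $Z$ has the form $\phi(\lambda)$, where $\phi\in\Z[X]$ satisfies
\[
\deg\phi\leq mD\qquad\text{and}\qquad L(\phi)\leq m!\,(2^D\Lambda)^m\leq\Lambda^{2m}.
\]
By Liouville's inequality and~\eqref{eq:budget}, a non-zero minor satisfies
\begin{equation}\label{eq:minors}
\Lambda^{-3D}\leq\Lambda^{-2m\delta}\Mah(\psi)^{-mD}\leq|\phi(\lambda)|\leq\Lambda^{2m}\Mah(\psi)^{mD}\leq\Lambda^{3D}.
\end{equation}

\paragraph{A linear program.}
Fix $i\in J$, and maximise $g_iWu$ over the polyhedron
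\[
\mathcal R=\{u\in\R^m\mid G_JWu\geq-\mathbf 1,\ \|G_JN^kWu\|\leq1\text{ for }1\leq k<m\},
\]
which contains $0$. The maximum is finite, because a recession direction $u$ with $g_iWu>0$ would make $Wu$ a mode of $J$. It is therefore attained throughout a minimal face of $\mathcal R$. That face is an affine subspace, defined by setting some entries of $Zu$ equal to $\pm1$. Choose a non-singular square submatrix of this system of maximal order, and set the variables outside it to zero. By Cramer's rule and~\eqref{eq:minors}, this gives an optimal point with $\|u\|\leq m\Lambda^{6D}$. The entries of $g_iW$ are themselves minors of $Z$, so the maximum is at most $m^2\Lambda^{9D}\leq\Lambda^{9D+1}$.

Finally, let $w=Wu\in\V_\lambda$, and let $\rho$ be any number larger than the maximum on the right-hand side of the lemma. Then $u/\rho\in\mathcal R$, so $-\rho\leq g_iw\leq\Lambda^{9D+1}\rho$ for every $i\in J$. The lemma follows.\qed

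\subsection{Proof of Lemma~\ref{lem:slow}}\label{app:slow}

\paragraph{Part (a).}
Choose a signed coordinate vector $f$ and an index $j$ with $(C^{-1}f)_j=\kappa$. Use variables $x,s\in\R$ and $y\in\R^m$, with $\dot x=s$, $\dot s=0$ and $\dot y=0$. The constraints $s=1$, $Cy=f$ and $0\leq x\leq y_j$ define a segment of length $\kappa$, which is traversed at unit speed.

\paragraph{Part (b): the instance.}
The matrix $\Sigma=\left(\begin{smallmatrix}0&C\\C^T&0\end{smallmatrix}\right)$ is symmetric and invertible, and has zero diagonal. Its eigenvalues are the singular values of $C$ and their negatives, so one of them, $\sigma$, satisfies $|\sigma|\leq1/\kappa$. Permute the coordinates so that an eigenvector for $\sigma$ has non-zero first entry, and write
\[
\Sigma=\begin{pmatrix}0&a^T\\a&\Sigma'\end{pmatrix}.
\]
Consider the following system in complex variables $u_0,\dots,u_{m-1}$ and $y\in\mathbb C^{2m-1}$:
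\begin{equation}\label{eq:system}
\dot u_j=u_{j+1}\quad(0\leq j<m-1),\qquad\dot u_{m-1}=i\,(u_1-a^Ty),\qquad\dot y=\Sigma'y+au_0 .
\end{equation}
Separating real and imaginary parts gives a real system of dimension $6m-2$ with the permitted coefficients. The polytope is $\{\re u_0\geq1\}$.

Let $Y$ be the real span of $a,\Sigma'a,\Sigma'^2a,\dots$. Both $Y$ and $Y^\perp$ are invariant under $\Sigma'$, so the component of $y$ orthogonal to $Y$ does not interact with the other variables. Deleting it leaves the escape time unchanged. For the analysis we do so, working in an orthonormal basis of $Y$. This replaces $\Sigma$ by its restriction to $\R\oplus Y$, which is still real, symmetric and invertible. It still has the eigenvalue $\sigma$, because the chosen eigenvector has a non-zero projection onto $\R\oplus Y$. In addition, no eigenvector $y$ of $\Sigma'$ now satisfies $a^Ty=0$.

\paragraph{The escape time is finite.}
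Take an eigenvector of~\eqref{eq:system} with eigenvalue $\lambda$. Then $u_j=\lambda^ju_0$. If $u_0=0$, then $a^Ty=0$ and $\Sigma'y=\lambda y$, so the whole vector is zero. We may therefore take $u_0=1$. For $v=(1,y)$ the eigenvalue equations read
\[
(\lambda-\Sigma)v=(-i\lambda^m,0,\dots,0)^T .
\]
Multiplying on the left by the conjugate transpose of $v$ and taking imaginary parts gives
\begin{equation}\label{eq:imag}
(\im\lambda)\,\|v\|_2^2=-\re(\lambda^m),\qquad\text{and hence}\qquad|\im\lambda|\leq|\lambda|^m .
\end{equation}
If $\lambda$ were real we would get $\lambda=0$ and then $\Sigma v=0$, which is impossible. The eigenvalues of the real system are these $\lambda$ and their conjugates, so none is real. After homogenisation, $\V^r$ is thus the $s$-axis. It does not meet $\cone$, since the half-space omits the origin. By Lemma~\ref{lem:filter} the escape time is finite.

\paragraph{The escape time is large.}
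Taking the Schur complement of $X-\Sigma'$ shows that the characteristic polynomial of~\eqref{eq:system} is
\begin{align*}
\Phi(X)&=\det(X-\Sigma')\Big(X^m-i\big(X-a^T(X-\Sigma')^{-1}a\big)\Big)\\
&=X^m\det(X-\Sigma')-i\det(X-\Sigma).
\end{align*}
For a polynomial $\beta_0+\beta_1X+\beta_2X^2+\cdots$ with $\beta_0\neq0$, the inverse squares of the roots sum to $(\beta_1/\beta_0)^2-2\beta_2/\beta_0$. Since $m\geq3$, this sum is the same for $\Phi$ as for $\det(X-\Sigma)$. The roots of the latter are real, so the sum is at least $\sigma^{-2}\geq\kappa^2$. As $\deg\Phi<3m$, some root $\lambda$ of $\Phi$ satisfies $|\lambda|\leq\sqrt{3m}/\kappa$.

For every $\zeta\in\mathbb C$ there is a trajectory with $u_0(t)=\zeta e^{\lambda t}$. Given $T<\pi/|\im\lambda|$, choose the argument of $\zeta$ so that $\re u_0>0$ on $[0,T]$, and then its modulus so that $\re u_0\geq1$ there. By~\eqref{eq:imag}, the escape time is at least
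\[
\frac{\pi}{|\im\lambda|}\geq\pi\Big(\frac{\kappa}{\sqrt{3m}}\Big)^m .
\]

\paragraph{Discrete time.}
Use the same half-space, and as the update use either the matrix of~\eqref{eq:system} or its negative, chosen so that the small eigenvalue $\lambda$ has $\re\lambda\geq0$. The escape time is finite for the same reason as above. By~\eqref{eq:imag},
\[
|\arg\lambda|\leq\frac\pi2\cdot\frac{|\im\lambda|}{|\lambda|}\leq\frac\pi2|\lambda|^{m-1}.
\]
So $\re(\lambda^t)>0$ for all integers $0\leq t<|\lambda|^{1-m}$. A large positive multiple of the eigenvector with $u_0=1$ shows that the escape time is at least $(\kappa/\sqrt{3m})^{m-1}-1$.\qed

\end{document}
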